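# Extinction times of spiking networks: the exact threshold for metastability on lattices and on general graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the extinction time of the spiking network of Ferrari, Galves, Grigorescu and Löcherbach. On boxes of $\mathbb Z^d$, in every dimension, it is asymptotically exponential if and only if the leak rate is strictly below its critical value. Above the critical value it is logarithmic with Gumbel fluctuations. At the critical value its mean has polynomial upper and lower bounds. We also determine exactly the leak rates for which every growing sequence of connected graphs is metastable, and show that for any leak rate a constant lower bound on the degrees suffices.

## 1. Introduction

Let $G=(V,E)$ be a graph and let $\gamma>0$. Each vertex is a neuron, either active or quiescent. An active neuron *leaks* at rate $\gamma$ and becomes quiescent. It *spikes* at rate $1$, becoming quiescent and activating all its neighbours. Write $\xi_t^A$ for the active set at time $t$, started from $A$.

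For finite $G$, let $\tau_G$ be the extinction time of $\xi^V$, and put
$$\mu_G=\mathbb E\tau_G,\qquad p_G(t)=\mathbb P(\tau_G>t),\qquad \Delta(G)=\sup_{t\ge0}\big|p_G(t\mu_G)-e^{-t}\big|.$$
A sequence of graphs is *metastable* if $\Delta\to0$. For $G=\Lambda_N=\{-N,\dots,N\}^d$ we write $\tau_N,\mu_N,p_N$. On $\mathbb Z^d$, define
$$\theta(t)=\mathbb P(0\in\xi_t^{\mathbb Z^d}),\qquad \gamma_c(d)=\sup\{\gamma:\inf_t\theta(t)>0\}.$$
Then $0<\gamma_c(d)<\infty$, and $\gamma_c(1)$ is the critical value of [1] (see the remark after Lemma 8).

### Previous results

Ferrari, Galves, Grigorescu and Löcherbach [1] proved the phase transition on $\mathbb Z$. To my knowledge, the best results on the extinction time of this model are the following.

- André [2]: for $d=1$, the boxes are metastable when $\gamma$ is sufficiently small.
- André and Planche [3]: for $d=1$ and $\gamma>1$, $\tau_N/\mu_N\to1$ in probability.
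- André and Planche [3]: complete graphs are metastable for every $\gamma$.

Romaro, Najman and André [4] conjectured that the first two results hold throughout the respective phases, and gave numerical evidence of the same behaviour for $d=2,3$. The papers [5, 6] treat different variants of the model.

For the contact process, metastability above the critical infection rate is known on boxes [7], and on all connected graphs above the one-dimensional critical rate [8]. Polynomial bounds at criticality were proved in dimension one in [9]. These results do not cover the present model, in which a spike both creates and destroys activity.

### New results

**Theorem 1 (lattices).** Let $d\ge1$. The constants below are positive and depend only on $d$ and $\gamma$.

1. If $\gamma>\gamma_c(d)$, there are $\alpha,\kappa$ such that, for all $s\in\mathbb R$,
$$\mathbb P\big(\alpha\tau_N-\log(\kappa|\Lambda_N|)\le s\big)\longrightarrow \exp(-e^{-s}).$$
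Moreover $\mu_N\sim\alpha^{-1}\log|\Lambda_N|$, and $\tau_N/\mu_N\to1$ in probability.
2. If $\gamma=\gamma_c(d)$, then $cN/\log N\le\mu_N\le N^C$ for large $N$, and $(\Lambda_N)$ is not metastable.
3. If $\gamma<\gamma_c(d)$, then $e^{cN^d}\le\mu_N\le e^{CN^d}$ and $\Delta(\Lambda_N)\le e^{-cN^d}$ for large $N$.

In particular, $(\Lambda_N)$ is metastable if and only if $\gamma<\gamma_c(d)$.

**Theorem 2 (general graphs).** Let $G$ be finite and connected, with diameter $D\ge1$. The constants below depend only on $\gamma$.

- **(a)** For every $\gamma$, $\ \Delta(G)\le C\big(D^3e^{4(1+\gamma)D}/\mu_G\big)^{1/3}$.
- **(b)** For every $\gamma$ there is $k(\gamma)$ such that $\Delta(G)\le C\mu_G^{-1/4}$ whenever $G$ has minimum degree at least $k(\gamma)$.
- **(c)** If $\gamma<\gamma_c(1)$, then $\Delta(G)\le C\mu_G^{-1/4}$ for every $G$.

Each neuron stays active until it first spikes or leaks, so $\mu_G\ge(\log|V|)/(1+\gamma)$. The two theorems therefore give the following.

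**Corollary.** Every sequence of connected graphs with $|V|\to\infty$ is metastable if and only if $\gamma<\gamma_c(1)$. For arbitrary $\gamma$, such a sequence is metastable if its diameters are bounded or its minimum degrees are at least $k(\gamma)$.

Theorem 1 proves the conjectures of [4] for this model in every dimension. Theorem 2(b) replaces the degree $|V|-1$ in [3] by a constant. I do not identify a limit law at $\gamma_c$.

The main tool is a gluing inequality (Lemma 4) whose bound does not involve the degrees of the graph. The critical case also uses a variance lower bound that forces the process to spread. Borrowed methods are credited where they are used.

## 2. Preliminaries

### Graphical construction

On $V\times[0,\infty)$ place independent Poisson *spike marks* of intensity $\lambda$ and *leak marks* of intensity $\gamma$. We take $\lambda=1$ except in Lemmas 3 and 8.

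An *open path* is a right-continuous map $\pi:[s,t]\to V$ with finitely many jumps such that, for $u\in(s,t]$:

- $(\pi(u),u)$ is not a leak mark;
- $\pi$ jumps at $u$ if and only if $(\pi(u),u)$ is a spike mark, and then $\pi(u-)$ is a neighbour of $\pi(u)$.

Write $(A,s)\to(B,t)$ if an open path goes from $A$ at time $s$ to $B$ at time $t$. We add "in $U$" if the path stays in $U$. That event depends only on the marks in $U\times(s,t]$.

Following open paths downward in time gives the process $\xi$. Following them upward gives the dual process
$$\eta_t^A=\{y:(A,0)\to(y,t)\},\qquad \eta_t^{A,U}=\{y:(A,0)\to(y,t)\text{ in }U\}.$$
Both processes are additive in the initial set. The dual is an attractive spin system. A vacant site with an occupied neighbour becomes occupied at rate $1$. An occupied site becomes vacant at rate $\gamma$ if it has an occupied neighbour, and at rate $1+\gamma$ otherwise.

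We have $p_G(t)=\mathbb P((V,0)\to(V,t))$. Thus $p_G$ increases with $G$, and $p_G(s+t)\le p_G(s)p_G(t)$. Integrating in $s$ gives
$$p_G(t)\ \ge\ H(t):=\frac1{\mu_G}\int_t^\infty p_G(s)\,ds\ \ge\ 1-\frac t{\mu_G}.\tag{1}$$

Suppose a path $P$ of $G$ with $\ell$ edges joins $x$ to $y$. Descend from $(y,T)$, taking one step along $P$ at each spike mark met. Requiring exactly $\ell$ spike marks and no leak mark gives
$$\mathbb P\big((x,0)\to(y,T)\text{ in }P\big)\ge e^{-(1+\gamma)T}\,T^\ell/\ell!.\tag{2}$$

On $\mathbb Z^d$, put
$$\theta_A(t)=\mathbb P(\eta_t^A\ne\emptyset),\qquad m(t)=\mathbb E|\eta_t^0|=\mathbb E|\xi_t^0|.$$
By duality $\theta=\theta_{\{0\}}$. We order $\mathbb Z^d$ lexicographically.

### Standard facts

**Finite speed.** On $\mathbb Z^d$, the probability that some open path of duration at most $t$, with a given starting or ending point, makes $r$ jumps is at most $(2d\lambda t)^r/r!$. This is at most $e^{-r}$ when $r\ge2de^2\lambda t$. Probabilities of events in bounded space-time regions are continuous in $\gamma$, and hence so is $m(t)$.

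**Harris's inequality** [10, Theorem II.2.14 and Corollary II.2.21]. For an attractive spin system on a finite set with deterministic initial state, increasing functions of the states at finitely many times are positively correlated. By approximation, this extends to increasing functions of occupation times.

**Covariance formula** (see, for example, [11]). Let $X$ be $\xi$ or $\eta$ on $\mathbb Z^d$, started from a finite set, with jump rates $r(A,B)$ and semigroup $P_t$. If $f,g$ grow at most polynomially in $|A|$, then
$$\operatorname{Cov}(f(X_t),g(X_t))=\int_0^t\mathbb E\,\Gamma(P_{t-s}f,P_{t-s}g)(X_s)\,ds,\tag{3}$$
where $\Gamma(f,g)(A)=\sum_Br(A,B)(f(B)-f(A))(g(B)-g(A))$.

### Influences

Let $f$ be the indicator of $\{(A,0)\to(B,t)\}$ on a finite graph. Let $a_z$ and $b_z$ be the changes in $f$ caused by adding a spike mark and a leak mark, respectively, at $z$.

A leak mark only destroys paths. A spike mark destroys the same paths and may create others. So, although $a_z$ has no fixed sign, $b_z\le\min(a_z,0)$, and therefore
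$$a_z-2b_z\ge\max(|a_z|,|b_z|).\tag{4}$$
For $W\subset V\times[0,t]$ of total length $|W|$, containing $N^{\rm s}(W)$ spike marks and $N^{\rm l}(W)$ leak marks, define
$$I(W)=\int_W\mathbb E(a_z-2b_z)\,dz,\qquad M(W)=\frac{N^{\rm s}(W)-\lambda|W|}{\lambda}-2\,\frac{N^{\rm l}(W)-\gamma|W|}{\gamma}.$$
By (4), $I$ is a nonnegative measure.

**Lemma 3.** Let $f^W$ be the value of $f$ after the marks in $W$ are resampled. Then
$$\mathbb P(f=0,\ f^W=1)\le(\lambda+\gamma)I(W),\qquad I(W)=\mathbb E[fM(W)].$$
Both statements also hold conditionally on the marks in any region disjoint from $W$.

*Proof.* The probability on the left equals $\mathbb E\operatorname{Var}(f\mid\text{marks outside }W)$. The Poisson Poincaré inequality [12, Theorem 18.7] bounds it by $\int_W\mathbb E(\lambda a_z^2+\gamma b_z^2)\,dz$. Now use (4) and $|a_z|,|b_z|\le1$.

The Mecke formula [12, Theorem 4.1] gives $\mathbb E[f(N^{\rm s}(W)-\lambda|W|)]=\lambda\int_W\mathbb Ea_z\,dz$, and likewise for leak marks. This proves the identity. Both arguments work with the marks outside $W$ held fixed. ∎

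## 3. Gluing and loss of memory

Put $\sigma=(1+\gamma)\sqrt{1+4/\gamma}$. The next proof uses square-root cancellation in a sum of influences, in the spirit of Aizenman, Kesten and Newman [13]. We sum only over small sets chosen adaptively from the past or from the future.

**Lemma 4 (gluing).** Let $G$ be finite, $S\subset V$, $T\ge1$ and $q>0$. Suppose each $x\in S$ is assigned a set $U_x\subset V$ with $|U_x|\le\nu$, such that
$$\mathbb P\big((x,0)\to(y,T)\text{ in }U_x\cup U_y\big)\ge q\qquad\text{for all }x,y\in S.\tag{5}$$
For $A,B\subset S$ and an integer $k\ge1$, let $\mathcal E$ be the event that
$$(A,0)\to(S,kT)\text{ in }S,\qquad(S,0)\to(B,kT)\text{ in }S,\qquad(A,0)\not\to(B,kT).$$
Then $\mathbb P(\mathcal E)\le\sigma q^{-1}\sqrt{\nu T/k}$.

*Proof.* Let $f$ be the indicator of $\{(A,0)\to(B,kT)\}$, and fix an order on $S$. For $1\le i\le k$, put $J_i=((i-1)T,iT]$. Let $x_i$ be the first vertex of $S$ with $(A,0)\to(x_i,(i-1)T)$. Let $y_i$ be the first with $(y_i,iT)\to(B,kT)$. If no such vertex exists, use the first vertex of $S$. Thus $x_i$ depends only on marks before $J_i$, and $y_i$ only on marks after $J_i$.

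Put $W_i=U_{x_i}\times J_i$ and $W_i'=U_{y_i}\times J_i$. On $\mathcal E$ we have $f=0$, and by (5), resampling $W_i\cup W_i'$ makes $f=1$ with conditional probability at least $q$. Apply Lemma 3 conditionally on the marks outside $V\times J_i$, which determine $W_i$ and $W_i'$. Since $I$ is a nonnegative measure,
$$q\,\mathbb P(\mathcal E)\le(1+\gamma)\,\mathbb E\big[f\,(M(W_i)+M(W_i'))\big].$$

The variables $M(W_i)$ are martingale differences. The variables $M(W_i')$ are martingale differences in reverse time. Each has variance at most $(1+4/\gamma)\nu T$. Sum over $i$ and apply Cauchy–Schwarz to each of the two sums, using $\operatorname{Var}f\le1/4$. This gives $kq\,\mathbb P(\mathcal E)\le\sigma\sqrt{k\nu T}$. ∎

**Proposition 5.** If the hypotheses of Lemma 4 hold with $S=V$, then
$$\Delta(G)\le3\left(\frac{\sigma^2\nu T^2}{q^2\mu_G}\right)^{1/3}.$$

*Proof.* Drop the subscript $G$. Let $u=kT$, and let $\delta$ be the bound in Lemma 4. Write $\mathcal C[a,b]=\{(V,a)\to(V,b)\}$. By independence of disjoint time intervals,
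$$\mathbb P\big(\mathcal C[0,s+u]\cap\mathcal C[s,s+u+t]\big)\ge p(s)p(u+t)-\big(p(s)-p(s+u)\big).$$
Condition on $A=\eta_s^V$ and $B=\{y:(y,s+u)\to(V,s+u+t)\}$, and apply Lemma 4 on $[s,s+u]$. The probability that both events above occur but $\mathcal C[0,s+u+t]$ fails is at most $\delta\,\mathbb P(A\neq\emptyset)=\delta p(s)$. Hence
$$p(s+u+t)\ge p(s)p(u+t)-\big(p(s)-p(s+u)\big)-\delta p(s).$$

Integrating over $s\ge0$ gives $H(u+t)\ge p(u+t)-\varepsilon$, where $\varepsilon=u/\mu+\delta$. Together with (1), this shows that $g=p-H$ satisfies $0\le g\le\varepsilon$ on $[0,\infty)$. Since $\mu H'=-H-g$ and $H(0)=1$,
$$p(t)-e^{-t/\mu}=g(t)-\frac1\mu\int_0^te^{-(t-s)/\mu}g(s)\,ds\in[-\varepsilon,\varepsilon].$$

Let $R=(\sigma^2\nu T^2/(q^2\mu))^{1/3}$ and choose $k=\lceil R\mu/T\rceil$. Then $\varepsilon\le2R+T/\mu\le2R+R^3$. This proves the claim when $R\le1$, and otherwise the claim is trivial. ∎

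**Proof of Theorem 2(a).** Fix a vertex $o$, and let $U_x$ be a geodesic from $x$ to $o$. Take $\nu=D+1$ and $T=2D$. By (2), condition (5) holds with $q=e^{-2(1+\gamma)D}$. Apply Proposition 5. ∎

## 4. Long survival and graphs of large degree

We use the following form of the classical contour argument three times.

**Lemma 6 (chains).** For all $K,M\ge1$ there is $\varepsilon(K,M)\in(0,1)$, independent of $\gamma$, with the following property. Let $G$ be finite. Let $U_1,\dots,U_J\subset V$, each meeting at most $K$ of these sets, itself included. For each $j$, suppose an increasing family of *$j$-good* subsets of $V$ is given, containing $V$ but not $\emptyset$. Suppose that, for some $T\ge1$,
$$\mathbb P\big(\eta_T^{A,U_j}\text{ is }j'\text{-good}\big)\ge1-\varepsilon(K,M)$$
whenever $A$ is $j$-good and $|j-j'|\le1$. Then $\mu_G\ge M^J$.

*Proof.* Write $\varepsilon=\varepsilon(K,M)$. Call $(j,n)$ *wet* if $\eta^V_{nT}$ is $j$-good, and *dry* otherwise. A wet site *fails* if the process restarted from $\eta^V_{nT}$ and restricted to $U_j$ is not $j'$-good at time $(n+1)T$, for some $j'$ with $|j-j'|\le1$. So if $(j,n)$ is wet and $(j',n+1)$ is dry with $|j-j'|\le1$, then $(j,n)$ fails.

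Given the past, failures in one row are independent when the sets $U_j$ are disjoint. From any set of sites in a row we can select a fraction $1/K$ with disjoint $U_j$. Hence any $r$ given sites all fail with probability at most $(3\varepsilon)^{r/K}$.

Suppose $\eta^V_{kT}=\emptyset$. Represent the sites $(j,n)$, $1\le j\le J$, $0\le n\le k$, by unit squares. The bottom row is wet and the top row is dry. Orient each edge between a wet and a dry square so that the wet square is on its right. In-degree equals out-degree at interior vertices, no oriented edge touches the top or bottom, and the net outflow from the left side is $1$. So there is a self-avoiding directed path from the left side to the right side. Let it have $h$ horizontal steps, $v$ vertical steps, and length $\ell=h+v\ge J$.

At least $h/2$ steps point east, and the square on the right of each such step fails. In a maximal vertical run, the square on the right of every step except the highest fails. There are at most $h$ such runs. So the path determines at least $h/2+(v-h)^+\ge\ell/4$ steps with a failed square on their right, and hence at least $\ell/16$ distinct failed sites.

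With $\rho=3(3\varepsilon)^{1/(16K)}$, we obtain $\mathbb P(\tau_G\le kT)\le k\sum_{\ell\ge J}\rho^\ell$. Choose $\varepsilon$ so that $\rho\le1/(12M)$, and take $k=\lceil2M^J\rceil$. The bound is then at most $1/2$, so $\mu_G\ge kT/2\ge M^J$. ∎

**Proof of Theorem 2(b).** Choose $M$ so that $D^3e^{4(1+\gamma)D}\le M^{D/12}$ for all $D\ge1$. By part (a), it suffices to show that $\mu_G\ge M^{D/3}$. Put $\varepsilon=\varepsilon(5,M)$.

Suppose all degrees are at least $k+2$. Take a geodesic $v_0,\dots,v_D$, and put $z_j=v_{3(j-1)}$ for $1\le j\le J=\lfloor D/3\rfloor+1$. Choose a set $S_j$ of $k$ neighbours of $z_j$ off the geodesic. These sets are pairwise disjoint. Call $A$ $j$-good if $|A\cap S_j|\ge\sqrt k$. Let $U_j$ be the union, over $|j'-j|\le1$, of $S_{j'}$ and the geodesic segment from $z_j$ to $z_{j'}$. The overlap condition holds with $K=5$.

Let $A$ be $j$-good, $|j-j'|\le1$, and $T$ an integer. Then $\eta_T^{A,U_j}$ is $j'$-good if the following three events occur.

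1. Some vertex of $A\cap S_j$ has no mark in $[0,T]$.
2. In some interval $[i,i+1]\subset[0,T]$ with $i$ an integer, each vertex of the segment from $z_j$ to $z_{j'}$ has exactly one mark. These marks are spikes, and occur in the order of the segment before time $i+\frac12$.
3. For the first such $i$, at least $\sqrt k$ vertices of $S_{j'}$ have exactly one mark in $[0,T]$, a spike in $(i+\frac12,i+1)$.

The segment has at most four vertices, so event 2 fails with probability at most $(1-c)^T$ for some $c=c(\gamma)>0$. Fix $T$ making this at most $\varepsilon/3$, and put $a=e^{-(1+\gamma)T}$. Event 1 fails with probability at most $(1-a)^{\sqrt k}$. Given event 2, event 3 fails with probability $\mathbb P(\mathrm{Bin}(k,a/2)<\sqrt k)$. Both are at most $\varepsilon/3$ for large $k$. Lemma 6 now gives $\mu_G\ge M^J\ge M^{D/3}$. ∎

## 5. The phase $\gamma<\gamma_c$

The next lemma is a synchronous version of the Bezuidenhout–Grimmett construction [14] (see also [15]). We apply it to the dual process, for which Harris's inequality is available.

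**Lemma 7.** Let $\gamma<\gamma_c(d)$ and $\varepsilon>0$. There are integers $1\le n\le L$ and $T_*\ge1$ with the following property. Call $x+\Lambda_n$ the *seed at $x$*. For all $x\in\Lambda_L$ and $e\in\{0,\pm e_1,\dots,\pm e_d\}$, with probability at least $1-\varepsilon$ the set $\eta_{T_*}^{x+\Lambda_n,\Lambda_{5L}}$ contains a seed at some point of $2Le+\Lambda_L$.

*Proof.* **Constants.** Choose $\delta\in(0,1/2)$ with $\delta'+2\delta\le\varepsilon/6$, where $\delta'=\delta^{1/(d2^d)}$. By spatial ergodicity, almost surely some $\eta^x$ survives forever. So we may fix $n$ such that the event $\mathcal D$ that $\eta^{\Lambda_n}$ dies out has probability less than $\delta^2$. Let $c_n=\mathbb P(\eta_1^{0,\Lambda_n}=\Lambda_n)>0$. Fix an integer $r$ with $(1-c_n)^{r/(4n+1)^d}\le\delta$, and put $R=d2^dr^2$.

**Choice of the box.** For $L\ge n$, let $\partial\Lambda_L=\Lambda_L\setminus\Lambda_{L-1}$ and
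$$\zeta_s=\eta_s^{\Lambda_n,\Lambda_L},\qquad X_t=|\zeta_t|,\qquad Y_t=\int_0^t|\zeta_s\cap\partial\Lambda_L|\,ds.$$
Let $\mathcal F_{L,t}$ be generated by the marks in $\Lambda_L\times[0,t]$. Given these marks, the probability that the unrestricted process has no birth outside $\Lambda_L$ by time $t$ is at least $e^{-dY_t}$. Each later jump is a death with probability at least $\gamma/(\gamma+2d)$. Thus
$$\mathbb P(\mathcal D\mid\mathcal F_{L,t})\ge e^{-dY_t}\big(\gamma/(\gamma+2d)\big)^{X_t}.$$
The left side tends to $\mathbf 1_{\mathcal D}$ in $L^2$ as $L,t\to\infty$. Using Harris's inequality, we find an integer $L_0\ge n$ such that
$$\mathbb P(X_t\le R)\,\mathbb P(Y_t\le R)\le\mathbb P(X_t\le R,\ Y_t\le R)\le\delta^2\qquad(L,t\ge L_0).\tag{6}$$

By finite speed, fix $L\ge L_0$ with $\mathbb P(Y_{4L_0+4}=0)>\delta$. Since $X_t=0$ eventually, (6) gives $\mathbb P(Y_t\le R)\le\delta$ for large $t$. Let $T$ be the least integer with this property. Then $T>4L_0+4$. By minimality and (6), $\mathbb P(X_s\le R)\le\delta$ for all $s\in[L_0,T-1]$.

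Let $O$ be one of the $2^d$ closed orthants of $\Lambda_L$. Let $F$ be one of the $d2^d$ sets $\{y\in O:|y_i|=L\}$. Symmetry and Harris's inequality give
$$\mathbb P(|\zeta_s\cap O|\le r^2)\le\delta'\quad(L_0\le s\le T-1),\qquad\mathbb P\Big(\int_0^T|\zeta_s\cap F|\,ds\le r^2\Big)\le\delta'.$$

**Producing seeds.** Among any $r$ occupied sites, at least $r/(4n+1)^d$ have disjoint seeds. With probability at least $1-\delta$, one of these seeds is fully occupied one time unit later.

If the integral above exceeds $r^2$, there are two possibilities. Either $|\zeta_s\cap F|\ge r$ at some time $s\le T$, and we use the preceding observation at the first such time. Or $\zeta$ meets $F$ during a set of times of measure greater than $r$. In that case there are $r$ successive stopping times, at least one unit apart, each giving conditional probability at least $c_n$ of producing a seed.

Therefore each of the following has probability at least $1-\varepsilon/6$ for the process $\eta^{\Lambda_n,\Lambda_{2L}}$.

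- *Wait.* For prescribed $O$ and $s\in[L_0+1,T]$, it contains a seed at a point of $O$ at time $s$.
- *Move.* For prescribed $F$, it contains a seed at a point of $F$ at some time $s\le T+1$.

**Steering.** We concatenate translates of these steps by the strong Markov property, stopping each move at its first success. If $e\ne0$, make two moves in direction $e$, choosing orthants that direct the other coordinates toward $0$. If $e=0$, make no move. The centre of the seed is now in $2Le+\Lambda_L$.

Put $T_*=3(T+1)$. Divide the remaining time into four equal waits, each directed toward $2Le$. Their lengths lie in $[(T+1)/4,\,3(T+1)/4]\subset[L_0+1,T]$, and the centre remains in $2Le+\Lambda_L$. There are at most six steps, and all paths used stay in $\Lambda_{5L}$. ∎

**Proof of Theorem 1(3).** Apply Lemma 7 with $\varepsilon=\varepsilon(11^d,2)$. Let $z_1,\dots,z_J$ be a self-avoiding nearest-neighbour path through all of $\Lambda_{\lfloor N/2L\rfloor-3}$. Put $U_j=2Lz_j+\Lambda_{5L}\subset\Lambda_N$. Call a set $j$-good if it contains a seed at a point of $2Lz_j+\Lambda_L$. Lemma 6 gives
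$$\mu_N\ge2^J\ge e^{cN^d}\qquad\text{for large }N.\tag{7}$$
In each unit time interval, with probability $(e^{-1}(1-e^{-\gamma}))^{|\Lambda_N|}$, every site has a leak mark and no spike mark. Hence $\mu_N\le e^{CN^d}$.

For $d\ge2$, the bound on $\Delta(\Lambda_N)$ follows from (7) and Theorem 2(a), since $D=2dN$. For $d=1$ it follows from (7) and Theorem 2(c), proved next. ∎

**Proof of Theorem 2(c).** For bounded $D$ the claim follows from part (a) and $\mu_G\ge1/(1+\gamma)$. So assume $D$ is large. Applying (7) to a geodesic gives $\mu_G\ge e^{c_0D}$ with $c_0=c_0(\gamma)>0$.

Fix $\varepsilon<\min(1/2,c_0/16)$, and apply Lemma 7 with $d=1$ and this $\varepsilon$. Put $\ell=2Lj+10L$. From site $0$, create the seed at $5L$ in unit time, use the lemma $j$ times in the positive direction, and then reach $\ell$ in unit time. With $T_1=jT_*+2$, this gives
$$\mathbb P\big((0,0)\to(\ell,T_1)\text{ in }\{0,\dots,\ell\}\big)\ge c(1-\varepsilon)^j\ge e^{-\varepsilon\ell}.\tag{8}$$
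Here $c$ does not depend on $j$, and the last inequality holds for large $j$ because $1-\varepsilon>e^{-2\varepsilon}$. Fix such a $j$. We may assume $D\ge\ell$.

Let $P$ be a geodesic of length $\ell$ in $G$, with endpoint $o$. Let $U_x$ be the union of $P$ and a geodesic from $x$ to $o$. We travel from $x$ to $y$ in exactly $2\lfloor D/\ell\rfloor+2$ legs, each of duration $T_1$.

Go from $x$ to $o$ using legs of length $\ell$ and one shorter leg, possibly of length $0$. Do the same from $o$ to $y$. In between, use up the remaining legs by round trips along $P$ and at most one leg of length $0$.

By (8) for the long legs and (2) for the at most three short ones, (5) holds with $q=ce^{-2\varepsilon D}$, $T\le CD$ and $\nu=2D+1$. Thus
$$\nu T^2/q^2\le CD^3e^{4\varepsilon D}\le C\mu_G^{1/4}.$$
Proposition 5 finishes the proof. ∎

## 6. The phase $\gamma>\gamma_c$

### Exponential decay

General sharpness theorems close to the next lemma are due to Bérard, Dembin and Marêché [16] and to Campailla and Swart [11]. I claim no novelty for it, and include a short proof of the form needed here. The method is that of Duminil-Copin, Raoufi and Tassion [17], also used in [16]. It rests on two results.

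**OSSS inequality** [18]. If a randomized decision tree determines a Boolean function $f$ of finitely many independent variables, then $\operatorname{Var}f\le\sum_v\delta_v\,\mathbb P(f\ne f^v)$. Here $\delta_v$ is the probability that variable $v$ is queried, and $f^v$ is the value after resampling it.

**Differential inequality lemma** [17, Lemma 3.1]. Let $f_n$ be uniformly bounded, nonnegative, increasing, differentiable functions on $[0,\beta_0]$. Suppose they converge pointwise and satisfy $f_n'\ge nf_n/\sum_{k<n}f_k$ for $n\ge1$. Then there is $\beta_1\in[0,\beta_0]$ such that $f_n(\beta)$ decays exponentially for $\beta<\beta_1$, and $\lim_nf_n(\beta)\ge\beta-\beta_1$ for $\beta>\beta_1$.

**Lemma 8.** If $\gamma>\gamma_c(d)$, then $\theta(t)$ decays exponentially.

*Proof.* Use spike rate $1+\beta$ and leak rate $\gamma-2\beta$ for $\beta\in[0,\beta_0]$, where $\beta_0>0$ satisfies $(\gamma-2\beta_0)/(1+\beta_0)>\gamma_c(d)$. Write $\theta^\beta$ for the corresponding survival probability, and put
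$$f_n(\beta)=\mathbb P_\beta\big((0,0)\to(\Lambda_{n^2},n)\text{ in }\Lambda_{n^2}\big).$$
By a time change, $f_n(\beta)\le\theta^\beta(n)\to0$. The Poisson Russo formula [12, Theorem 19.1] says that the derivatives in the two rates are $\int\mathbb Ea_z\,dz$ and $\int\mathbb Eb_z\,dz$. So $f_n'=I(\Lambda_{n^2}\times[0,n])\ge0$.

Take as variables the marks in the cells $\{x\}\times(j,j+1]$. Choose $k$ uniformly in $\{1,\dots,n\}$. Run $\xi$ in $\Lambda_{n^2}$ downward from full occupancy at time $k$, querying a cell when its site is active during it. If the origin is not active at time $0$, the event fails. Otherwise query every cell.

The last case has probability at most $\theta^\beta(k)$. A site active during $(j,j+1]$ stays active down to time $j$ with probability bounded below. So for $j<k$, its cell is queried in the first stage with probability at most $C\theta^\beta(k-j)$. Finite speed gives $\theta^\beta(k)\le f_k+Ce^{-k}$, and $f_0=1$. Hence every $\delta_v$ is at most $Cn^{-1}\sum_{k<n}f_k$.

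Also $1-f_n\ge c$ for $n\ge1$. The OSSS inequality and Lemma 3 now give $f_n'\ge c\,nf_n/\sum_{k<n}f_k$. Apply the differential inequality lemma to $f_n/c$. The limit vanishes on $[0,\beta_0]$, so $\beta_1=\beta_0$. Thus $f_n(0)$, and hence $\theta(n)$, decays exponentially. ∎

*Remark.* Start $\xi$ from $\mathbb Z^d$. For $\gamma>\gamma_c(d)$, the expected number of spikes at the origin is $\int_0^\infty\theta<\infty$. For $\gamma<\gamma_c(d)$, the origin spikes in each unit interval with probability bounded below, and hence infinitely often with positive probability. So $\gamma_c(1)$ is the critical value of [1], which is positive. Monotonicity and comparison with a branching process give $\gamma_c(1)\le\gamma_c(d)\le2d-1$.

### Exact asymptotics

Fix $\gamma>\gamma_c(d)$. The function $\theta$ is supermultiplicative, and $m\ge\theta$ is submultiplicative. So $\alpha=-\lim t^{-1}\log\theta(t)$ exists, and it is positive by Lemma 8. Using finite speed for the last bound,
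$$\theta(t)\le e^{-\alpha t}\le m(t)\le C(1+t)^de^{-\alpha t}.\tag{9}$$
In particular, $\int_0^\infty e^{\alpha t}m(t)^2\,dt<\infty$. The use of this integral together with (3) follows Sturm and Swart's work on the contact process [19].

**Lemma 9.** For every finite $A$, the limit $h(A)=\lim_{t\to\infty}e^{\alpha t}\theta_A(t)$ exists and is finite. Moreover $h(\{0\})>0$.

*Proof.* Put $u_A(t)=\mathbb P(|\eta_t^A|=1)$ and $v(t)=e^{\alpha t}u_{\{0\}}(t)\le1$.

**Convergence of $v$.** All singletons are translates of one another. So for each $a>0$, the sequence $(v(ka))_{k\ge0}$ satisfies a renewal equation with nonnegative weights, the first of which is positive. Since $v$ is bounded, the weights sum to at most $1$. By the renewal theorem, $v(ka)$ converges. Also $v(t+s)\ge e^{-Cs}v(t)$, because a singleton jumps at bounded rate. Letting $a\downarrow0$ shows that $v(t)$ converges to a limit $v_\infty$.

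**Positivity.** The process $\eta$ jumps at rate at most $C|\eta|$. By additivity, a single flip changes the expected size $r$ time units later by at most $m(r)$. So (3) gives
$$\mathbb E|\eta_t^0|^2\le m(t)^2+C\int_0^tm(s)\,m(t-s)^2\,ds.$$
For $0<\beta<\alpha$, put $\widehat m(\beta)=\int_0^\infty e^{\beta t}m(t)\,dt$. By (9) this is finite and at least $1/(\alpha-\beta)$. The last display gives
$$\int_0^\infty e^{\beta t}\,\mathbb E|\eta_t^0|^2\,dt\le C_1\widehat m(\beta),$$
with $C_1$ independent of $\beta$.

Take an integer $K\ge2C_1$. Since $m(t)\le K\,\mathbb P(1\le|\eta_t^0|\le K)+\mathbb E|\eta_t^0|^2/K$, we get
$$\int_0^\infty e^{\beta t}\,\mathbb P(1\le|\eta_t^0|\le K)\,dt\ge\frac1{2K(\alpha-\beta)}.$$
From any nonempty set of at most $K$ sites, the process is a singleton one time unit later with probability at least $c_K>0$. Hence $(\alpha-\beta)\int_0^\infty e^{-(\alpha-\beta)t}v(t)\,dt\ge c_K/(2K)$. Letting $\beta\uparrow\alpha$ gives $v_\infty>0$.

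**General $A\neq\emptyset$.** Let $F_A$ be the law of the first time at which $\eta^A$ is a singleton. Then
$$e^{\alpha t}u_A(t)=\int_{[0,t]}v(t-s)\,e^{\alpha s}F_A(ds).$$
The left side is at most $|A|$, so Fatou's lemma gives $\int e^{\alpha s}F_A(ds)<\infty$. By dominated convergence, $e^{\alpha t}u_A(t)$ converges. Finally, $\eta$ dies only from singletons, at rate $1+\gamma$. Thus $\theta_A(t)=(1+\gamma)\int_t^\infty u_A(s)\,ds$, and the lemma follows. ∎

Let $Z_t=\{x:\eta_t^x\ne\emptyset\}$. This set has the law of $\xi_t^{\mathbb Z^d}$, and $\theta_A(t)=\mathbb P(Z_t\cap A\ne\emptyset)$.

**Lemma 10.** There is $\kappa\in(0,\infty)$ such that $\theta_Q(t)\sim\kappa|Q|e^{-\alpha t}$ for cubes $Q$, whenever $|Q|\to\infty$ and $|Q|e^{-\alpha t}\to0$.

*Proof.* Let $B$ consist of the origin and its neighbours, and put $g_r(y)=\mathbb P(y\in\xi_r^B)$. Then $\sum_yg_r(y)\le(2d+1)m(r)$.

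A mark at $(x,s)$ changes $\xi$ only if $x$ is active, which has probability at most $e^{-\alpha s}$. It changes only sites of $x+B$. By additivity, it changes the probability that $y$ is active $r$ time units later by at most $g_r(y-x)$. Apply (3) to $\xi^A$ and let $A\uparrow\mathbb Z^d$. This gives
$$\mathbb P(0,y\in Z_t)\le e^{-2\alpha t}+\chi(y)e^{-\alpha t},\qquad\chi(y)=(1+\gamma)\int_0^\infty e^{\alpha r}\sum_xg_r(-x)\,g_r(y-x)\,dr.\tag{10}$$
By (9), $\sum_y\chi(y)<\infty$.

Let $A_K=\{y\in\Lambda_K:y<0\}$. By Lemma 9,
$$e^{\alpha t}\,\mathbb P(0\in Z_t,\ Z_t\cap A_K=\emptyset)\longrightarrow\kappa_K:=h(A_K\cup\{0\})-h(A_K).$$
The numbers $\kappa_K$ decrease to a limit $\kappa\ge0$.

Write $\theta_Q(t)=\sum_{x\in Q}\mathbb P(x=\min(Z_t\cap Q))$. If $x+\Lambda_K\subset Q$, then by (10) the summand differs from $\mathbb P(0\in Z_t,\ Z_t\cap A_K=\emptyset)$ by at most
$$|Q|e^{-2\alpha t}+e^{-\alpha t}\sum_{y\notin\Lambda_K}\chi(y).$$
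The other $o(|Q|)$ summands are each at most $e^{-\alpha t}$. Taking the stated limit and then letting $K\to\infty$ gives $e^{\alpha t}\theta_Q(t)/|Q|\to\kappa$.

Finally, Lemma 9 and (10) give
$$\theta_Q(t)\ge\frac{(\mathbb E|Z_t\cap Q|)^2}{\mathbb E|Z_t\cap Q|^2}\ge c|Q|e^{-\alpha t},$$
so $\kappa>0$. ∎

**Proof of Theorem 1(1).** Put $t=(\log(\kappa|\Lambda_N|)+s)/\alpha$ and $R=\lceil(\log N)^2\rceil$. Pack $\Lambda_N$ with $k$ disjoint translates of a cube $Q$ of side $\lfloor\sqrt N\rfloor$, so that $k|Q|\sim|\Lambda_N|$.

With probability at least $1-|\Lambda_N|e^{-R}$, no open path from $\Lambda_N\times\{0\}$ makes $R$ jumps by time $t$. Only $o(|\Lambda_N|)$ sites of $\Lambda_N$ lie outside the cubes or within distance $R$ of their boundaries. By (9), with probability $1-o(1)$ none of them belongs to $Z_t$. On these two events, an open path crosses $[0,t]$ in $\Lambda_N$ if and only if one does so in one of the cubes. By independence,
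$$\mathbb P(\tau_N\le t)=(1-p_Q(t))^k+o(1).$$
The same reasoning for a single cube gives
$$0\le\theta_Q(t)-p_Q(t)\le o(|Q|)e^{-\alpha t}+|Q|e^{-R}.$$
By Lemma 10, $kp_Q(t)\to e^{-s}$. This proves the Gumbel limit.

That limit implies $\mu_N\ge(1-o(1))\alpha^{-1}\log|\Lambda_N|$. Integrating $p_N(t)\le\min(1,|\Lambda_N|e^{-\alpha t})$ gives $\mu_N\le\alpha^{-1}(\log|\Lambda_N|+1)$. The remaining claims follow. ∎

## 7. The critical point

We now prove Theorem 1(2). Throughout, $\gamma=\gamma_c(d)$. Constants depend only on $d$ and may change from line to line.

### Upper bound

The plan is to show that survival in one box for a large power of its side would imply exponentially long survival for some $\gamma'>\gamma_c$. In dimension one, [9] uses fluctuations of the right edge to control spreading. We use fluctuations of the total mass, which works in every dimension.

Let $w$ be a large integer and put $t=w^{4d+1}$. To prove $\mu_w\le w^C$, we may assume $\mu_w\ge2t$. Then $p_w(t)\ge1/2$ by (1).

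**Step 1: long survival forces spreading.** Let $A$ be finite and nonempty, and let $x=\max A+e_1$. From state $A$, the process $\eta$ has a birth at $x$ at rate $1$. Call $z$ an *ancestor* of $(y,r)$ if $(z,0)\to(y,r)$. Every point has finitely many ancestors. Since $x$ exceeds every element of $A$, translation invariance gives
$$\begin{aligned}\mathbb E|\eta_r^{A\cup\{x\}}|-\mathbb E|\eta_r^A|&\ge\sum_y\mathbb P\big(x\text{ is the least ancestor of }(y,r)\big)\\&=\sum_z\mathbb P\big(z\text{ is the least ancestor of }(0,r)\big)\\&=\mathbb P(0\in\eta_r^{\mathbb Z^d})\ \ge\ p_w(r)/|\Lambda_w|.\end{aligned}$$

Apply (3) with $f=g=|\cdot|$ to $\eta^{\Lambda_w}$ on $\mathbb Z^d$, keeping only this transition. The process is nonempty at each time $s\le t$ with probability at least $1/2$. So, for large $w$,
$$\mathbb E|\eta_t^{\Lambda_w}|^2\ge\frac t{8|\Lambda_w|^2}\ge|\Lambda_{4w}|^2+1.$$
Thus $\mathbb E\big[|\eta_t^{\Lambda_w}|^2;\ \eta_t^{\Lambda_w}\not\subset\Lambda_{4w}\big]\ge1$. By finite speed, $\mathbb E|\eta_t^{\Lambda_w}|^4\le Ct^{4d}$. Cauchy–Schwarz and a union bound over starting points give
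$$\mathbb P\big(\eta^0\text{ leaves }\Lambda_{3w}\text{ by time }t\big)\ge w^{-C}.\tag{11}$$

**Step 2: point-to-point connections.** With $T=4dt$, we claim that
$$\mathbb P\big((x,0)\to(y,T)\text{ in }\Lambda_{6w}\big)\ge w^{-C}\qquad\text{for all }x,y\in\Lambda_{2w}.\tag{12}$$
We use a reflection argument familiar from percolation (see [20]).

Let $1\le\ell\le2w$. By (11), $\eta^{0,\Lambda_\ell}$ reaches $\partial\Lambda_\ell$ by time $t$ with probability at least $w^{-C}$. The site reached stays occupied until the next integer time with probability at least $e^{-(1+\gamma)}$. By a union bound and symmetry, there are an integer $s\le t$ and a site $z$ with $z_1=\ell$ such that $\mathbb P((0,0)\to(z,s)\text{ in }\Lambda_\ell)\ge w^{-C}$. Concatenate this event with its reflection in all coordinates except the first. This gives
$$\mathbb P\big((0,0)\to(2\ell e_1,2s)\text{ in }\Lambda_{4w}\big)\ge w^{-C}\qquad\text{for some }s\le t.\tag{13}$$

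Next, for every real $s\le t$ we have $p_w(s)\ge1/2$. By a union bound and translation, some $z$ satisfies $\mathbb P((0,0)\to(z,s)\text{ in }\Lambda_{2w})\ge1/(2|\Lambda_w|^2)$. Concatenating with the reflection $z\mapsto-z$ gives
$$\mathbb P\big((0,0)\to(0,2s)\text{ in }\Lambda_{4w}\big)\ge w^{-C}\qquad\text{for every }s\le t.\tag{14}$$

To obtain (12), correct each coordinate in turn, using at most one step of type (13) and at most one nearest-neighbour step of duration $1$. Then fill the remaining time with $2d$ equal waits of type (14).

**Step 3: gluing neighbouring boxes.** Put $\varepsilon=\varepsilon(25,2)/4$. Apply Lemma 4 to the graph $\Lambda_{6w}$, with $S=\Lambda_{2w}$ and $U_x=\Lambda_{6w}$. By (12), there is a time $u=kT\le w^C$ for which its bound is at most $\varepsilon^2$. It suffices to prove $\mu_w<2u/\varepsilon^2$.

Suppose otherwise. Then $p_w(2u)\ge1-\varepsilon^2$ by (1). Put
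$$Q_j=\Lambda_w+jwe_1,\qquad U_j=\Lambda_{6w}+jwe_1.$$
Call $A$ $j$-good if $\mathbb P(\eta_u^{A,Q_j}\ne\emptyset)\ge1-\varepsilon$, the probability being computed at $\gamma_c$. This property is increasing and depends only on $A\cap Q_j$. It holds for $Q_j$ and fails for $\emptyset$.

Let $A$ be $0$-good and $|j|\le1$. Define
$$Z=\eta_u^{A,U_0},\qquad B=\{y:(y,u)\to(Q_j,2u)\text{ in }Q_j\},\qquad\mathcal S=\{\eta_u^{A,Q_0}\ne\emptyset\}.$$
With probability at least $1-\varepsilon^2$, an open path crosses $[0,2u]$ in $Q_j$, and then $(S,0)\to(B,u)$ in $S$. The set $B$ is independent of the marks up to time $u$. Lemma 4, applied to $A\cap Q_0$ and $B$, therefore gives
$$\mathbb P(\mathcal S,\ Z\cap B=\emptyset)\le2\varepsilon^2.$$
If $Z$ is not $j$-good, then given the marks up to time $u$, the event $Z\cap B=\emptyset$ has probability greater than $\varepsilon$. Hence
$$\mathbb P(Z\text{ is not }j\text{-good})\le\mathbb P(\mathcal S^c)+2\varepsilon\le3\varepsilon<\varepsilon(25,2).$$

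Now keep the families of good sets fixed. We have finitely many strict inequalities, each concerning a bounded space-time region. By continuity they persist for some $\gamma'>\gamma_c$. Each $U_j$ meets at most $25$ of these sets. By translation invariance, Lemma 6 applies at $\gamma'$ and gives $\mu_N\ge2^{\lfloor N/w\rfloor-6}$ for large $N$. This contradicts Theorem 1(1). Thus $\mu_w\le w^C$ at $\gamma_c$.

### Lower bound

We have $m(t)\ge1$ for every $t$. Otherwise, by continuity, $m(t)<1$ for some $\gamma<\gamma_c$, and submultiplicativity would force $\theta\to0$ at that $\gamma$.

Take $t=cN$ with $c$ small. By finite speed, $\mathbb E|\eta_t^{0,\Lambda_N}|\ge1/2$ for large $N$, so $p_N(t)\ge1/(2|\Lambda_N|)$. On the other hand, Markov's inequality and submultiplicativity give $p_N(t)\le2^{-\lfloor t/(2\mu_N)\rfloor}$. Hence $\mu_N\ge cN/\log N$.

### Failure of metastability

Let $N_k=(3^k-1)/2$. By the polynomial upper bound, there is $K$ such that $\mu_{N_{k+1}}\le K\mu_{N_k}$ for infinitely many $k$. The box $\Lambda_{N_{k+1}}$ contains two disjoint translates of $\Lambda_{N_k}$, so
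$$\mathbb P(\tau_{N_{k+1}}\le s\mu_{N_k})\le\mathbb P(\tau_{N_k}\le s\mu_{N_k})^2.$$
If $(\Lambda_N)$ were metastable, passing to the limit along these $k$ would give $1-e^{-s/K}\le(1-e^{-s})^2$ for all $s>0$. This is false for small $s$. The proof of Theorem 1 is complete. ∎
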